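\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Torus knots of linear and sublinear distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $(p,q)$-torus knot with $p<q$ has distortion less than $40q/\log(1+q/p)$.
Hence Pardon's lower bound has the right order whenever $q/p$ is bounded, and the distortion is $o(q)$ exactly when $q/p\to\infty$.
We also prove a matching lower bound for closed braids in a fixed solid torus.
\end{abstract}

\maketitle

\section{Introduction}

When an ant walks between two points of a knotted wire, how much longer is its journey than the flight of a fly?
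The worst ratio is the \emph{distortion} of the wire.
Gromov asked whether every knot type has a representative of distortion less than $100$, and singled out the torus knots $T_{p,q}$ as a test (\cite{G}).

Pardon answered in the negative, using the way in which a torus knot meets the compressing disks of its torus (\cite{P}).
Other knots of large distortion were found by Gromov and Guth (\cite{GG}) and by Blair, Campisi, Taylor and Tomova (\cite{BCTT}).
There remains the problem of finding how fast the distortion of $T_{p,q}$ grows.

On the side of upper bounds, the usual curve on a torus of revolution shows that Pardon's bound has the right order for $T_{p,p+1}$.
This does not carry over to other pairs: already for $T_{p,p+2}$, the usual curve has quadratic distortion.
At the opposite extreme, Studer showed by means of a logarithmic spiral that $T_{2,q}$ has distortion $O(q/\log q)$ (\cite{S}).

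In this article we give one upper bound for all $p$ and $q$, and use it to decide for which torus knots the distortion is linear in $\max(p,q)$.
The idea of letting a strand spiral outwards at a rate proportional to its length is Studer's.
We apply it to the standard description of a knot with one bridge over a torus (cf.\ \cite{D}).

\section{Result}

For a rectifiable simple closed curve $\gamma$ in $\R^3$, let $d_\gamma(X,Y)$ be the length of the shorter arc of $\gamma$ between $X$ and $Y$, and put
\[
\delta(\gamma)=\sup_{X\ne Y}\frac{d_\gamma(X,Y)}{|X-Y|}.
\]
The distortion $\delta(K)$ of a knot type $K$ is the infimum of $\delta(\gamma)$ over its representatives.
Throughout, $p$ and $q$ are coprime integers with $2\le p<q$, and logarithms are natural.
Pardon's theorem (\cite[Theorem 1.1]{P}) states that
\begin{equation}\label{pardon}
\delta(T_{p,q})\ge \frac{p}{160}.
\end{equation}

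The following is our main theorem.

\begin{theorem}\label{upper}
For all $p$ and $q$,
\[
\delta(T_{p,q})<\frac{40\,q}{\log(1+q/p)}.
\]
\end{theorem}

The function $k/\log(1+k)$ is increasing, so Theorem \ref{upper} and (\ref{pardon}) give the next corollary at once.

\begin{corollary}\label{dichotomy}
\leavevmode
\begin{enumerate}
\item If $q\le Cp$, then $\dfrac{p}{160}\le\delta(T_{p,q})<\dfrac{40\,C}{\log(1+C)}\,p$.
\item Along any sequence of torus knots, $\delta(T_{p,q})/q\to0$ if and only if $q/p\to\infty$.
\end{enumerate}
\end{corollary}

To state a converse, we fix coordinates.
For $(x,y)\in\R^2/\Z^2$ and $0<r\le1$, put
\[
\Psi(x,y,r)=\bigl((2+r\cos2\pi y)\cos2\pi x,\ (2+r\cos2\pi y)\sin2\pi x,\ r\sin2\pi y\bigr).
\]
The \emph{radius} $r$ of this point is its distance from a fixed horizontal circle.
Hence any two points $X,Y$ of radii $r,r'$ satisfy
\begin{equation}\label{radius}
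|X-Y|\ge|r-r'|.
\end{equation}
The \emph{standard curve} is $t\mapsto\Psi(pt,qt,1)$, $t\in\R/\Z$.
If $p$ is odd and $q=p+2$, its points with $t=0$ and $t=(p+1)/2p$ are at most $2\pi/p$ apart in space and at least $\pi(p-1)$ apart along the curve.
This is the quadratic distortion mentioned above.

Let $Z$ be the vertical coordinate axis.
We say that a rectifiable simple closed curve $\gamma\subset\R^3-Z$ is a \emph{braided representative} of $T_{p,q}$ if its angular coordinate about $Z$ is strictly monotone and $\gamma$ is isotopic in $\R^3-Z$ to the standard curve.
We write $\kappa(\gamma)$ for the ratio of the largest to the smallest distance from a point of $\gamma$ to $Z$.
The proof of Theorem \ref{upper} produces a braided representative with $\kappa\le3$.

\begin{theorem}\label{lower}
Let $\gamma$ be a braided representative of $T_{p,q}$, and put $b=\max\{1,\,p/\kappa(\gamma)\}$. Then
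\[
\delta(\gamma)\ge\frac{q}{30\log(1+q/b)}.
\]
In particular, if $\kappa(\gamma)\le3$ or $q\ge p^2$, then
\[
\delta(\gamma)\ge\frac{q}{60\log(1+q/p)}.
\]
\end{theorem}

Thus the least distortion of a braided representative with $\kappa\le3$ is $q/\log(1+q/p)$ up to a universal factor.
We stress that Theorem \ref{lower} says nothing about representatives which are not braided.
We do not determine the order of $\delta(T_{p,q})$ itself when $q/p$ is unbounded.

\section{Preliminary}

We call a piecewise linear path $c:[0,1]\to\R^2$ \emph{admissible} if $c(0)=(0,0)$, $c(1)=(p,q)$ and $c(t)\notin\Z^2$ for $0<t<1$.
Let $r:[0,1]\to(0,1]$ be continuous and strictly increasing.
We denote by $K(c,r)$ the union of the \emph{spiral} $t\mapsto\Psi(c(t),r(t))$ and the \emph{return segment} $\Psi\bigl(\{(0,0)\}\times[r(0),r(1)]\bigr)$.

The spiral is embedded because $r$ is injective, and it meets the return segment only in its end points because $c$ is admissible.
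So $K(c,r)$ is a simple closed curve.
Its isotopy class in $\R^3-Z$ depends neither on $r$ nor on the parametrization of $c$, since a change of either is realized by a homeomorphism of the radial coordinate.

The straight path $c_0(t)=(pt,qt)$ is admissible, as $p$ and $q$ are coprime.
It passes through a sequence $Q_1,\dots,Q_n$ of closed unit lattice squares, and consecutive squares share a side.
We define the \emph{staircase} $c_1$ to be the polygonal path which visits, in this order,
\[
(0,0),\quad(0,\tfrac12),\quad\text{the centers of }Q_1,\dots,Q_n,\quad(p,q-\tfrac12),\quad(p,q).
\]
Each of its segments goes to the right or upwards.
The horizontal segments have total length $p$, and the vertical ones have total length $q$.

\begin{lemma}\label{type}
The curve $K(c_1,r)$ is isotopic in $\R^3-Z$ to the standard curve.
\end{lemma}

\begin{proof}
(of Lemma \ref{type})
The curve $K(c_0,r)$ lies in the embedded annulus
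\[
\{\Psi(pt,qt,s)\mid t\in\R/\Z,\ 0<s\le1\}
\]
and goes around it once.
Hence it is isotopic in this annulus to the standard curve.

Let $0=t_0<t_1<\dots<t_n=1$ be such that $c_0([t_{i-1},t_i])\subset Q_i$.
We parametrize $c_1$ so that $c_1([t_{i-1},t_i])\subset Q_i$ as well.
A closed square with its four corners removed is convex.
Therefore $c_s=(1-s)c_0+sc_1$ is admissible for every $s\in[0,1]$.
If we take $r$ to be affine, then in the coordinates $(x,y,r)$ the curves $K(c_s,r)$ form a continuous family of embedded polygons with a fixed number of vertices.
So they are all isotopic in $\R^3-Z$.
\end{proof}

Next, let $\gamma$ be a braided representative.
We parametrize it by $t\in\R/p\Z$, where $2\pi t$ is the angle about $Z$.
Let $\rho(t)>0$ be the distance from $\gamma(t)$ to $Z$, let $\zeta(t)$ be its height, and put $w(t)=\rho(t)+i\zeta(t)$.
We fix
\[
j=\lfloor p/2\rfloor,\qquad u(t)=w(t+j)-w(t),\qquad d(t)=d_\gamma(\gamma(t),\gamma(t+j)).
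\]
The points $\gamma(t)$ and $\gamma(t+j)$ are distinct and lie in one half-plane bounded by $Z$, so
\begin{equation}\label{chord}
|u(t)|=|\gamma(t+j)-\gamma(t)|\ge\frac{d(t)}{\delta(\gamma)}.
\end{equation}

\begin{lemma}\label{winding}
The loop $u:\R/p\Z\to\mathbb{C}-\{0\}$ has winding number $\pm q$.
\end{lemma}

\begin{proof}
(of Lemma \ref{winding})
The $p$-fold cyclic cover of $\R^3-Z$ is the open solid torus $(\R/p\Z)\times\{\operatorname{Re}w>0\}$.
Two components of the preimage of $\gamma$ are the graphs of $w(t)$ and of $w(t+j)$.
When this solid torus is embedded in $\R^3$ in the standard way, their linking number is the winding number of $u$, up to sign.
These two components differ by the $j$-th power of a generating covering transformation, so the linking number is unchanged by isotopies of $\gamma$ in $\R^3-Z$.
For the standard curve,
\[
u(t)=e^{2\pi iqt/p}\,(e^{2\pi iqj/p}-1),
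\]
which has winding number $q$.
\end{proof}

By a \emph{window} we mean an interval $W\subset\R/p\Z$ of parameter length at least $j$.
We write $\ell(W)$ for the length of the arc $\gamma(W)$.

\begin{lemma}\label{four}
The circle $\R/p\Z$ can be divided into at most four intervals $A$, each of which has a window $W$ with the following properties.
\begin{enumerate}
\item $A\subset W$ or $A+j\subset W$.
\item $d(t)\ge\ell(W)$ for all $t\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(of Lemma \ref{four})
For a point $a$, let $W(a)$ be one of the windows $[a,a+j]$ and $[a+j,a+p]$, chosen so that $\ell(W(a))=d(a)$.
Since $2j\le p$, in either case both intervals $[a-j,a]$ and $[a,a+j]$ satisfy (1) for $W(a)$.

Take a point $a_1$ at which $d$ is smallest.
Then $[a_1-j,a_1]$ and $[a_1,a_1+j]$ satisfy (1) and (2) for $W(a_1)$.
If $p$ is even, they cover the circle.
If $p$ is odd, there remains an interval of length $1\le j$.
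Take a point $a_2$ at which $d$ is smallest on the closure of this interval.
It cuts the interval into at most two parts, and both satisfy (1) and (2) for $W(a_2)$.
\end{proof}

\section{Proof}

\begin{proof}
(of Theorem \ref{upper})
Put
\[
k=\frac qp,\qquad h=\frac{\log(1+k)}{2q},\qquad B=\frac{6\pi}{h}+1.
\]
Since $\log(1+k)\le k$, we have $h\le1/(2p)\le1/4$.

We traverse the staircase $c_1=(x,y)$ at unit speed.
We define the radius along it by the initial value $r_0=1/(2\sqrt{1+k})$ and the rule
\[
r'=h\ \text{ on horizontal segments},\qquad r'=hr\ \text{ on vertical segments}.
\]
Let $r_1$ be the final value of $r$.

\begin{claim}\label{fits}
$r_1\le1$.
\end{claim}

\begin{proof}
(of Claim \ref{fits})
The function $re^{-hy}$ is constant on vertical segments, and its derivative is at most $h$ on horizontal segments.
Since $e^{hq}=\sqrt{1+k}$, it follows that
\[
r_1\le e^{hq}(r_0+hp)=\frac12+\frac{\sqrt{1+k}\,\log(1+k)}{2k}.
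\]
The last fraction is at most $1/2$.
Indeed, on writing $1+k=e^{2a}$, this is the inequality $a\le\sinh a$.
\end{proof}

Thus $\gamma=K(c_1,r)$ is defined, and it represents $T_{p,q}$ by Lemma \ref{type}.

\begin{claim}\label{spiral}
The arc of the spiral between the radii $r<r'$ has length at most $B(r'-r)$.
\end{claim}

\begin{proof}
(of Claim \ref{spiral})
Over a horizontal segment, the spiral has speed at most $6\pi+h$, while the radius grows at the rate $h$.
Over a vertical segment, it has speed at most $(2\pi+h)r$, while the radius grows at the rate $hr$.
In both cases, the ratio is at most $B$.
\end{proof}

\begin{claim}\label{distortion}
$\delta(\gamma)\le B$.
\end{claim}

\begin{proof}
(of Claim \ref{distortion})
If two points lie on the spiral, we use Claim \ref{spiral} and (\ref{radius}).
If both lie on the return segment, there is nothing to prove.
So let $X$ be a point of radius $r$ on the spiral, and let $Y=(2+r',0,0)$ be a point of the return segment.
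There are two cases.

\begin{description}
\item[Case 1] $X$ does not lie over the first or the last segment of the staircase.
\item[Case 2] $X$ lies over one of these two segments.
\end{description}

In Case 1, one of the coordinates $x,y$ of $X$ belongs to $\frac12+\Z$.
If $y$ does, then $X$ and $Y$ are at the distances $2-r$ and $2+r'$ from $Z$.
If $x$ does, then the first Cartesian coordinate of $X$ is at most $-1$, and that of $Y$ is at least $2$.
Either way, $|X-Y|\ge r+r'$.
Going inwards along the spiral and then outwards along the return segment, we find by Claim \ref{spiral} that
\[
d_\gamma(X,Y)\le B(r-r_0)+(r'-r_0)\le B\,|X-Y|.
\]

In Case 2, the points $X$ and $Y$ lie in one half-plane bounded by $Z$.
In polar coordinates about $(2,0,0)$ in this half-plane, $X=(r,\pm\varphi)$ with $0\le\varphi\le\pi$, and $Y=(r',0)$.
The distance from $X$ to the ray of angle $0$ is $r\sin\varphi$ if $\varphi\le\pi/2$, and is $r$ otherwise.
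Hence
\[
|X-Y|\ge r\varphi/\pi.
\]
Let $r_*\in\{r_0,r_1\}$ be the radius of the corner at which the present piece of the spiral joins the return segment.
Then $|\log(r/r_*)|=h\varphi/2\pi\le1/8$.
So the radius is at most $e^{1/8}r$ between $X$ and this corner, and $|r-r_*|\le e^{1/8}rh\varphi/2\pi$.
Passing through the corner, and using (\ref{radius}), we obtain
\begin{align*}
d_\gamma(X,Y)&\le\bigl(e^{1/8}r\varphi+|r-r_*|\bigr)+\bigl(|r-r_*|+|r-r'|\bigr)\\
&\le1.3\,r\varphi+|r-r'|\le6\,|X-Y|.
\end{align*}
Since $B>6$, the claim follows.
\end{proof}

As $q/\log(1+k)\ge p\ge2$, we conclude that
\[
\delta(\gamma)\le\frac{12\pi q}{\log(1+k)}+1<\frac{39\,q}{\log(1+k)}.
\]
This proves the stated inequality.

Finally, we make the curve braided.
Parametrize $\gamma$ by arc length $s\in[0,\Lambda]$.
Its coordinate $x(s)$ is non-decreasing from $0$ to $p$.
Replace $x(s)$ by the strictly increasing function $(1-\eta)x(s)+\eta ps/\Lambda$, and keep the other two coordinates.
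This changes the parametrization of the closed curve by a map whose Lipschitz constant tends to $0$ with $\eta$.
Since $\delta(\gamma)$ is finite, for small $\eta>0$ the new curve is embedded, is isotopic to $\gamma$ in $\R^3-Z$, and has distortion less than $40q/\log(1+k)$.
Its distance from $Z$ stays between $1$ and $3$, so it is a braided representative with $\kappa\le3$.
\end{proof}

\begin{proof}
(of Theorem \ref{lower})
We may assume that $D=\delta(\gamma)$ is finite.
Put $\log_+v=\max\{0,\log v\}$.
Fix an interval $A$ and its window $W$ as in Lemma \ref{four}, and put $\lambda=\ell(W)$.
For $t\in A$, one member of the pair $t,\,t+j$ stays in $W$.
We call it the \emph{inner} point, and call the other member the \emph{outer} point.

\begin{claim}\label{inner}
The distance from the inner point to $Z$ is at most $\lambda/b$.
\end{claim}

\begin{proof}
(of Claim \ref{inner})
The arc $\gamma(W)$ makes at least $j\ge1$ turns about $Z$.
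So it contains a point in the half-plane opposite to that of the inner point, and the distance in question is at most $\lambda$.
Moreover, since $j\ge p/3$, we have $\lambda\ge2\pi j\min\rho\ge p\min\rho$.
Hence $\max\rho\le\kappa(\gamma)\lambda/p$.
\end{proof}

Let $S\subset\mathbb{C}-\{0\}$ be the closed sector of angle $\pi/2$ about the positive real axis if the inner point is $t+j$, and about the negative real axis if the inner point is $t$.
Put $A_S=\{t\in A\mid u(t)\in S\}$.

\begin{claim}\label{range}
If $t\in A_S$, then $\lambda\le d(t)\le\sqrt2D\lambda/b$.
\end{claim}

\begin{proof}
(of Claim \ref{range})
The first inequality is Lemma \ref{four} (2).
By the choice of $S$, the value of $\rho$ at the inner point exceeds that at the outer point by at least $|u(t)|/\sqrt2$.
Since $\rho$ is positive, Claim \ref{inner} gives $|u(t)|\le\sqrt2\lambda/b$.
The second inequality now follows from (\ref{chord}).
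\end{proof}

\begin{claim}\label{variation}
$\displaystyle\int_{A_S}|d\arg u|\le D\bigl(4+2\log_+(\sqrt2D/b)\bigr)$.
\end{claim}

\begin{proof}
(of Claim \ref{variation})
Let $ds$ and $ds'$ be the arc length elements of $\gamma$ at the inner and the outer point.
By (\ref{chord}),
\[
|d\arg u|\le\frac{|du|}{|u|}\le D\,\frac{ds+ds'}{d(t)}.
\]
As $t$ runs through $A$, neither point visits a point of $\gamma$ twice.
The inner point travels a length of at most $\lambda$, and $d(t)\ge\lambda$, so $\int ds/d(t)\le1$.
For the same reason, the times at which the outer point lies in $W$ contribute at most $1$ to $\int ds'/d(t)$.

Suppose that the outer point is at distance $v>0$ from $\gamma(W)$, measured along $\gamma$.
Then $d(t)\ge\max\{\lambda,v\}$, and $v\le\sqrt2D\lambda/b$ if $t\in A_S$, by Claim \ref{range}.
At most two points of $\gamma$ have a given value of $v$.
So the remaining contribution is at most
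\[
2\int_0^{\sqrt2D\lambda/b}\frac{dv}{\max\{\lambda,v\}}\le2+2\log_+(\sqrt2D/b).
\qedhere
\]
\end{proof}

The sector $S$ contains one quarter of all directions.
Hence the net change of $\arg u$ along $A$ is at most $4\int_{A_S}|d\arg u|+2\pi$ in absolute value.
We add this over the at most four intervals $A$.
By Lemma \ref{winding} and Claim \ref{variation},
\[
2\pi q\le16D\bigl(4+2\log_+(\sqrt2D/b)\bigr)+8\pi.
\]
Since $D\ge1$, this implies
\begin{equation}\label{main}
q\le16D+6D\log_+(D/b).
\end{equation}

Put $L=\log(1+q/b)$.
We have $L\ge\log2$, because $b\le p<q$.
If $D\ge q$, then clearly $q\le30DL$.
If $D<q$, then $\log_+(D/b)\le L$ and $16\le24L$, so (\ref{main}) gives $q\le30DL$ again.
This is the first assertion.

For the second, it suffices to show that $1+q/b\le(1+q/p)^2$.
If $\kappa(\gamma)\le3$, then $q/b\le3q/p$, and $1+3k\le(1+k)^2$ for $k\ge1$.
If $q\ge p^2$, then $q/b\le q\le(q/p)^2$.
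\end{proof}

\section{Conclusion}

By Corollary \ref{dichotomy}, the order of $\delta(T_{p,q})$ is known whenever $q/p$ is bounded.
For unbounded $q/p$, Theorem \ref{lower} suggests that Theorem \ref{upper} is still best possible.

\begin{conjecture}\label{conjecture}
There is a constant $c>0$ such that $\delta(T_{p,q})\ge c\,q/\log(1+q/p)$ for all coprime $p$ and $q$ with $2\le p<q$.
\end{conjecture}

We have not proved Conjecture \ref{conjecture}.
Our lower bound pairs each point of the curve with a point about $p/2$ turns further along, and measures how often the two wind around each other.
Both steps use the half-planes of a braid axis, and we do not know what should replace them for an arbitrary representative.

\end{document}
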